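\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\sB}{\mathscr B}
\newcommand{\p}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\JL}{\mathrm{JL}}
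\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\lalg}{\mathrm{lalg}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\bLa}{\overline{\Lambda}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spm}{Spm}

\begin{document}

\title[The Casimir operator and the quaternion algebra over $\Q_p$]{The Casimir operator and the length of some $p$-adic representations of the quaternion algebra over $\Q_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be the quaternion division algebra over $\Q_p$. Hu and Wang proved that the Banach representations of $D^\times$ attached by Scholze's functor to generic Galois representations of global origin have finite length, and are irreducible modulo their locally algebraic vectors. We give a short proof of this theorem, based on one computation with the Casimir operator.
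\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p\geq5$, put $G=\GL_2(\Q_p)$, and let $D$ be the quaternion division algebra with centre $\Q_p$. Coefficients are taken in a finite extension $E$ of $\Q_p$, in its ring of integers $\cO$, or in its residue field $\F$.

Scholze's functors $\cS^k$ \cite{Sc} turn admissible smooth representations of $G$ into admissible smooth representations of $D^\times$ with a commuting action of the Galois group $G_{\Q_p}$. They give rise to functors $\check\cS^k$ on admissible unitary Banach representations \cite{Pa22}. For a two-dimensional $p$-adic representation $\rho$ of $G_{\Q_p}$, with associated Banach representation $\Pi(\rho)$ of $G$ \cite{Co}, one sets
\[\JL(\rho):=\Hom_{G_{\Q_p}}\big(\rho(-1),\check\cS^1(\Pi(\rho))\big).\]
Irreducible mod $p$ representations of $D^\times$ are finite dimensional, so the length of $\JL(\rho)$ cannot be bounded by counting constituents modulo $p$.

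Let $F$ be a totally real field with a place $\p$ such that $F_\p=\Q_p$, and let $\overline r:G_F\to\GL_2(\F)$ be absolutely irreducible and modular for a definite quaternion algebra split at $\p$. Let $\T$ be the corresponding localized completed Hecke algebra (see \S\ref{ss:setup}). Each $y\in\Spm\T[1/p]$ carries a Galois representation $r_y$, and we put $\rho_y:=r_y(1)|_{G_{F_\p}}$. Our purpose is to give a new proof of the main theorem of Hu and Wang \cite[Thm.~1.1 and \S5]{HW}.

\begin{theorem}\label{thm:main}
Suppose that $\brho:=\overline r(1)|_{G_{F_\p}}$ is generic (Definition \ref{def:generic}) and that $\rho_y$ is irreducible. Then $\JL(\rho_y)^{\lalg}$ is finite dimensional and $\JL(\rho_y)/\JL(\rho_y)^{\lalg}$ is topologically irreducible. In particular $\JL(\rho_y)$ is topologically of finite length.
\end{theorem}

We keep the outline of \cite{HW}. One introduces a category $\cC$ of mod $p$ representations with an additive multiplicity $\mu$. One then shows that infinite dimensional representations of $D^\times$ have $\mu\geq4$, that $\JL(\rho_y)$ has $\mu\leq4$, and that it has no finite dimensional quotient. In \cite{HW} the lower bound comes from a long study of uniserial representations of $\cO_D^\times$ and their extensions, together with Gabber filtrations. The other two facts come from the description of graded modules in \cite{HW24} and from a multiplicity one theorem. The latter uses the cohomology of the Drinfeld tower \cite{CDN}, duality for Scholze's functor \cite{HM} and the Breuil--M\'ezard conjecture.

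Here both bounds are read off from the symbol of the Casimir operator $\Delta$ (Lemma \ref{lem:casimir}). This symbol cuts out a curve in affine $3$-space, and we let $\cC$ consist of the representations whose characteristic variety lies on that curve. For $D^\times$ the curve has four components, which the group permutes transitively. This gives the following.

\begin{theorem}\label{thm:four}
If $\pi\in\cC$ is a representation of $D^\times$, then $\mu(\pi)$ is divisible by $4$.
\end{theorem}

The multiplicity one theorem is replaced by a comparison with $G$. Let $\pi_\sB$ be the direct sum of the irreducible representations of $G$ in the block $\sB$ attached to $\brho$.

\begin{theorem}\label{thm:double}
For $\brho$ as in Theorem \ref{thm:main}, the representations $\pi_\sB$ and $\cS^1(\pi_\sB)$ lie in $\cC$, and $0<\mu(\cS^1(\pi_\sB))=2\mu(\pi_\sB)\leq8$.
\end{theorem}

To prove this we tensor, over $\T$, the completed homology of the definite quaternion algebra with that of the Shimura curve. The Casimir operators of $G$ and $D^\times$ agree on the tensor product, because both are given by Sen weights. By the same symbol computation, the tensor product is finite over two different Iwasawa algebras and has the same rank over both. The factor $2$ then comes from the classical Jacquet--Langlands correspondence in depth zero. Finally, a Koszul complex of length at most two excludes finite dimensional quotients.

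\medskip

The Casimir operator was first applied to this problem by Dospinescu, Pa\v{s}k\=unas and Schraen \cite{DPS23}, who obtained finite length when the Sen weights do not differ by a non-zero integer. Lemma \ref{lem:sen} is a case of their work \cite{DPS25}, and we follow their method. The idea that symbols of $\Delta$ annihilate graded modules modulo $p$ (Lemma \ref{lem:symbol} and Proposition \ref{prop:key}(i)) is due to Sorgdrager \cite{So}. Finite generation over a ramified torus is due to Zhao \cite{Zh}, and the rank over this torus is used to bound lengths in \cite{DLLM}. Over $\Q_p$, the filtrations in these papers give a pair of lines for both groups. We use a limiting choice of weights, for which further terms appear and the two groups behave differently. As far as we know, this computation and the tensor product argument are new.

Building on \cite{HW}, Liu and Wang \cite{LW} have removed the global hypothesis from the finite length statement, and Xiao \cite{Xi} has proved irreducibility for locally analytic vectors. Ding \cite{Di} proves finite length of locally analytic vectors in the presence of an infinitesimal character. We use no result of \cite{HW} or of these recent preprints. The facts that we quote about Scholze's functor and completed cohomology are listed in \S\ref{ss:setup} and at the start of \S\ref{ss:classical}. From \cite{HW24} we need only the vanishing of $\cS^2$ on generic supersingular representations.

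\medskip

Section \ref{sec:casimir} contains the symbol computation. Theorem \ref{thm:four} and the resulting irreducibility criterion are in Section \ref{sec:criterion}. Theorem \ref{thm:double} is proved in Section \ref{sec:double}, and Theorem \ref{thm:main} in Section \ref{sec:main}.

\subsection{Notation}
We write $\varpi$ for a uniformizer of $E$, and $\overline X:=X/\varpi X$ for an $\cO$-module $X$. All our assertions may be checked after enlarging $E$, which we do freely. In particular $E$ contains $\Q_{p^2}$ and a primitive $p$-th root of unity $\zeta_p$.

Banach representations are admissible and unitary and have a central character. If $\Theta$ is an open bounded invariant lattice in $\Pi$, then $\Theta^d=\Hom_\cO(\Theta,\cO)$ and $\Pi^*=\Theta^d[1/p]$. The reduction of $\Theta^d$ is the Pontryagin dual $\overline\Theta{}^\vee$.

For a Banach representation $\Pi$ of $D^\times$, we denote by $\Pi^{\lalg}$ the space of vectors which are locally algebraic for the group of elements of reduced norm one. It is the sum of the finite dimensional subrepresentations of $\Pi$ (cf.\ \cite[Prop.~6.13]{Pa22}), which is how it is used in \cite{HW}.

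\section{The Casimir operator modulo $p$}\label{sec:casimir}

\subsection{Filtrations}\label{ss:fil}
Consider the quaternion algebra over $\Q_p$ defined by
\[i^2=u,\qquad j^2=p,\qquad ij=-ji,\]
where $u\in\Z_p^\times$. We treat two cases together. In the \emph{split case}, $u=1$ and the algebra is $M_2(\Q_p)$, with $i=\smatr100{-1}$ and $j=\smatr01p0$. In the \emph{non-split case}, $u$ is not a square and the algebra is $D$. When both cases occur in one statement, a prime marks the non-split one.

The ring $\mathfrak A=\Z_p[i]\oplus\Z_p[i]j$ is the Iwahori order, respectively $\cO_D$. Let $\Gamma_n$ be the group of elements of reduced norm one in $1+j^n\mathfrak A$. Put $H:=\Gamma_2$, which has index $p^2$ in $\Gamma_1$ in both cases, and
\[h_1=\exp(pj),\qquad h_2=\exp(pij),\qquad h_3=\exp(pi),\qquad T=h_1^{\Z_p}.\]
The usual $p$-valuation equals $n/2$ on $\Gamma_n\setminus\Gamma_{n+1}$. Subtracting the constant $\frac12-\frac1{p-1}$ from it gives a $p$-valuation on $H$. The elements $h_1,h_2,h_3$ form an ordered basis, with valuations
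\[w_1=w_2=\frac p{p-1},\qquad w_3=\frac{p+1}{2(p-1)}.\]

Let $\cH$ be $H$ or $H\times H'$, with its ordered basis $(h_k)$ of three or six elements, and put $b_k=h_k-1$. The elements of $\Lambda:=\cO\br\cH$ are the ordered power series $\sum c_\nu b^\nu$ with $c_\nu\in\cO$. For rational $0<s<1$, let $\cD_s$ be the completion of $\Lambda[1/p]$ for
\[v_s\Big(\sum c_\nu b^\nu\Big)=\min_\nu\big(v_p(c_\nu)+s\,w\cdot\nu\big).\]
The intersection of the $\cD_s$ is the algebra of locally analytic distributions on $\cH$. Since $w_k\leq\frac p{p-1}<w_k+w_l$ for all $k,l$, the group $\cH$ is saturated and \cite[Thm.~4.5]{ST} applies. It says that $\cD_s$ is a noetherian Banach algebra, that $v_s$ is a valuation, and that $\gr\cD_s$ is the commutative polynomial ring over $\gr E$ in the symbols of the $b_k$. We denote these symbols again by $b_k$, and the symbol of $p$ by $\epsilon$.

Filter $\bLa=\F\br\cH$ by giving $b^\nu$ the degree $w\cdot\nu$. If $x\in\Lambda$ has non-zero reduction $\overline x$, then for small $s$ we have $v_s(x)=s\deg\overline x$, and $x$ and $\overline x$ have the same symbol. Hence $\gr\bLa$ is the polynomial ring over $\F$ in the $b_k$. A finitely generated $\bLa$-module $Y$ is given the good filtration $\Fil^aY=(\Fil^a\bLa)Y$.

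An element $h_1^{a_1}h_2^{a_2}h_3^{a_3}$ of $H$ lies in $\Gamma_3$ exactly when $p\mid a_3$, and $w_3<w_1<pw_3$. So $\deg(h-1)\geq w_3$ on $\Gamma_2$ and $\deg(h-1)\geq w_1$ on $\Gamma_3$, and $h\mapsto h-1$ induces isomorphisms
\begin{equation}\label{eq:gr1}
\Gamma_2/\Gamma_3\cong\F_pb_3,\qquad \Gamma_3/\Gamma_4\cong\F_pb_1\oplus\F_pb_2.
\end{equation}
In the non-split case it follows that conjugation by $D^\times$ preserves the filtration.

The rank of a module over an Iwasawa algebra is its dimension after extending scalars to the skew field of fractions. We shall use the following standard fact.
\begin{itemize}
\item[(R)] Let $\cH_0\subset\cH$ be a closed subgroup such that $\gr\F\br{\cH_0}$ is a polynomial ring for the induced filtration. If $\gr Y$ is finite over this ring, then $Y$ is finite over $\F\br{\cH_0}$, of the same rank. If moreover $Y=\overline X$ for an $\cO$-flat finitely generated $\Lambda$-module $X$, then $X$ is finite over $\cO\br{\cH_0}$, again of the same rank.
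\end{itemize}
Indeed, a finite graded free resolution of $\gr Y$ lifts to a filtered free resolution of $Y$ by completeness \cite[Ch.~I]{LvO}, and then to a free resolution of $X$ by flatness and Nakayama's lemma.

\begin{lemma}\label{lem:symbol}
Let $X$ be an $\cO$-flat finitely generated $\Lambda$-module. For all small enough $s$, the symbol of any element of $\cD_s$ which annihilates $\cD_s\otimes_\Lambda X$ annihilates $\gr E\otimes_\F\gr\overline X$.
\end{lemma}

\begin{proof}
As above, lift a graded free resolution of $\gr\overline X$ to an exact sequence
\[L_2\xrightarrow{d_2}L_1\xrightarrow{d_1}L_0\to X\to0\]
with $L_k$ finite free over $\Lambda$. Give a basis vector of degree $a$ the valuation $sa$. There are only finitely many basis vectors, so for small $s$ the terms divisible by $\varpi$ in the matrices of $d_1,d_2$ do not contribute to symbols. Then $\cD_s\otimes L_\bullet$ is a filtered complex with graded complex $\gr E\otimes\gr\overline L_\bullet$, which is exact in the middle.

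Suppose that $x\in\cD_s\otimes L_1$ satisfies $v_s(x)<v_s(d_1x)<\infty$. Its symbol is a cycle, hence a boundary, so we can increase $v_s(x)$ without changing $d_1x$. The values of $v_s$ are discrete, so after finitely many steps $v_s(x)=v_s(d_1x)$. Thus $d_1$ is strict. Therefore $\cD_s\otimes X$, with the quotient filtration, has graded module $\gr E\otimes\gr\overline X$.
\end{proof}

\subsection{The symbol of the Casimir operator}
The elements $pj$, $pij$, $pi$ form an orthogonal basis of the Lie algebra of $H$, and their squares in the quaternion algebra are $p^3$, $-up^3$, $up^2$. The Casimir operator $\Delta$ is therefore given by
\[p^3\Delta=\log(h_1)^2-u^{-1}\log(h_2)^2+pu^{-1}\log(h_3)^2.\]
It is central in $\cD_s$, and in both cases it acts on $\Sym^kE^2$ by $k(k+2)$. Define two elements of $\gr\F\br H$ by
\[q:=b_1^2-u^{-1}b_2^2,\qquad f:=2b_1^{p+1}-2u^{-1}b_2^{p+1}+u^{-1}b_3^{2p}.\]

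\begin{lemma}\label{lem:casimir}
For $s=p^{-n-1}$ we have $v_s(p^3\Delta)=\frac2{p-1}-2n$, and the symbol of $p^3\Delta$ is
\[\epsilon^{-2n}q^{p^n}+\epsilon^{-2n-1}f^{p^n}+\epsilon^{-2n-2}q^{p^{n+1}}.\]
\end{lemma}

\begin{proof}
The $m$-th term of $\log h_k=\sum(-1)^{m-1}b_k^m/m$ has valuation $smw_k-v_p(m)$. For $k=1,2$ the minimum is $\frac1{p-1}-n$, attained exactly at $m=p^n$ and $m=p^{n+1}$. For $k=3$ it is $\frac1{p-1}-n-\frac12$, attained only at $m=p^{n+1}$. So the three summands of $p^3\Delta$ have the same valuation, and the symbols of the logarithms are
\[\epsilon^{-n}b_k^{p^n}+\epsilon^{-n-1}b_k^{p^{n+1}}\quad(k=1,2),\qquad \epsilon^{-n-1}b_3^{p^{n+1}}.\]
Substituting these in the expression for $p^3\Delta$ gives the formula.
\end{proof}

\begin{proposition}\label{prop:key}
Let $X$ be an $\cO$-flat finitely generated $\Lambda$-module.
\begin{itemize}
\item[(i)] If $\cH=H$ and $\Delta$ acts on every $\cD_s\otimes X$ by a fixed $c\in E$, then $q$ and $f$ are nilpotent on $\gr\overline X$.
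\item[(ii)] If $\cH=H\times H'$ and $\Delta=\Delta'$ on every $\cD_s\otimes X$, then $X$ is finite over $\cO\br{H\times T'}$ and over $\cO\br{T\times H'}$, and the two ranks are equal.
\end{itemize}
\end{proposition}

\begin{proof}
Take $s=p^{-n-1}$ with $n$ large. In (i), $\Delta-c$ has the same symbol as $\Delta$. The powers of $\epsilon$ are linearly independent over $\F$, so $q^{p^n}$ and $f^{p^n}$ annihilate $\gr\overline X$ by the two lemmas.

In (ii), the same argument shows that $q-q'$ and $f-f'$ are nilpotent on $\gr\overline X$. Their only common zero with $b_1=b_2=b_3=b_1'=0$ is the origin. By the graded Nakayama lemma, $\gr\overline X$ is finite over $\F[b_1,b_2,b_3,b_1']$, and by symmetry over $\F[b_1,b_1',b_2',b_3']$. Both rings have generators of degrees $w_1,w_1,w_1,w_3$, and the rank of a graded module over such a ring is determined by its Hilbert series. So the two ranks agree, and (R) concludes the proof.
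\end{proof}

\section{An irreducibility criterion}\label{sec:criterion}

\subsection{Multiplicity}
\begin{definition}
Let $\cC$ be the category of admissible smooth $\F$-representations $\pi$ of $H$ such that $q$ and $f$ are nilpotent on $\gr\pi^\vee$. A representation of $G$ or $D^\times$ is said to lie in $\cC$ if its restriction to $H$ does.
\end{definition}

The support of a graded module does not depend on the good filtration, so $\cC$ is closed under subquotients and extensions. The only common zero of $q$, $f$ and $b_1$ is the origin. Hence for $\pi\in\cC$ the module $\pi^\vee$ is finite over $\F\br T=\F\br{b_1}$ by (R), and we set
\[\mu(\pi):=\tfrac1p\rank_{\F\br{b_1}}\pi^\vee=\tfrac1p\rank_{\F[b_1]}\gr\pi^\vee.\]
This is additive in exact sequences, and it vanishes exactly when $\pi$ is finite dimensional.

For a Banach representation we write $\Pi\in\widehat\cC$ if $\overline\Theta\in\cC$ for some lattice $\Theta$. In that case $\mu(\Pi):=\mu(\overline\Theta)=\frac1p\rank_{\cO\br{b_1}}\Theta^d$ depends only on $\Pi$. Closed subrepresentations and quotients of $\Pi$ lie in $\widehat\cC$, and $\mu$ has the same two properties.

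\begin{proof}[Proof of Theorem \ref{thm:four}]
Put $e_\pm=\sqrt u\,b_1\pm b_2$. Since $u$ is not a square modulo $p$, we have $(\sqrt u)^p=-\sqrt u$ in $\F$, and so
\[uq=e_+e_-,\qquad uf=b_3^{2p}-e_+^{p+1}-e_-^{p+1}.\]
Thus the curve $q=f=0$ is the union of the four curves
\[\big\{e_-=0,\ b_3^p=\pm e_+^{(p+1)/2}\big\},\qquad\big\{e_+=0,\ b_3^p=\pm e_-^{(p+1)/2}\big\}.\]
Each is integral, as $p\nmid\frac{p+1}2$, and has degree $p$ over the $b_1$-line. Hence $\mu(\pi)$ is the sum of the lengths of $\gr\pi^\vee$ at their four generic points.

The group $D^\times$ acts compatibly on $\gr\bLa$ and $\gr\pi^\vee$, and the first action is computed by \eqref{eq:gr1}. Conjugation by $j$ fixes $b_1$ and changes the signs of $b_2$ and $b_3$, so it exchanges the two pairs of curves. Let $\zeta\in\Z_p[i]$ be a root of unity of order $p^2-1$. Conjugation by $\zeta$ fixes $i$ and multiplies $\Z_p[i]j$ by $\zeta^{1-p}$. So it fixes $b_3$ and multiplies each of $e_\pm$ by a root of unity of order $p+1$. It therefore changes the sign of $e_\pm^{(p+1)/2}$ and exchanges the two curves in each pair. The four lengths are thus equal.
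\end{proof}

\subsection{Locally algebraic vectors}
For the representations $\JL(\rho)$, the next statement is known by other methods; see \cite[Prop.~6.15]{Pa22} and \cite{LW,Di}.

\begin{proposition}\label{prop:lalg}
If $\Pi\in\widehat\cC$ is a representation of $D^\times$, then $\Pi^{\lalg}$ is finite dimensional.
\end{proposition}

\begin{proof}
For $a\in\Z_p[i]^\times$ put $g_a=\exp(paj)$. The symbol of $g_a-1$ is a non-zero element of $\F_pb_1\oplus\F_pb_2$. It is not proportional to $e_+$ or $e_-$, so it vanishes on the curve $q=f=0$ only at the origin. By (R), $\Theta^d$ is finite over $\cO\br{g_a-1}$. Hence every eigenspace of $g_a$ in $\Pi\otimes\overline E$ is finite dimensional.

Write $\Pi^{\lalg}\otimes\overline E$ as a direct sum of irreducible representations of $\cO_D^\times$. The restriction to $H$ of a summand $V$ contains some $\Sym^k\otimes\tau$, with $\tau$ smooth and irreducible. As $H$ is uniform and $p\geq5$, Kirillov's character formula holds \cite{Ho,BS}: there is a non-empty finite set $\Omega$ of finite order characters of the lattice $\log H$ such that
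\[\mathrm{tr}\,\tau(\exp x)=|\Omega|^{-1/2}\sum_{\xi\in\Omega}\xi(x).\]
Any $\xi\in\Omega$ has cyclic image, so it is trivial on some primitive vector $paj$ of the rank two lattice $p\Z_p[i]j$. Averaging the formula over $\Z_p\,paj$ shows that $g_a$ fixes a non-zero vector of $\tau$. Now $\Sym^k$ has either the weight $0$ or both weights $\pm1$. So $g_a$ has on $V$ one of the eigenvalues $1$ and $\exp\big(p\sqrt{(aj)^2}\big)$.

This property of $a$ is preserved under multiplication by $\Z_p^\times$. It is also preserved under multiplication by $c/\overline c$ for $c\in\Z_p[i]^\times$, which conjugates $g_a$ by $c$. These elements generate a subgroup of index $2$ in $\Z_p[i]^\times$. So every summand $V$ meets one of four fixed eigenspaces non-trivially, and there are only finitely many summands.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\Pi\in\widehat\cC$ be a representation of $D^\times$ with $0<\mu(\Pi)\leq4$ and with no non-zero finite dimensional quotient. Then $\Pi^{\lalg}$ is finite dimensional and $\Pi/\Pi^{\lalg}$ is topologically irreducible.
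\end{theorem}

\begin{proof}
By Proposition \ref{prop:lalg}, $\Pi^{\lalg}$ is finite dimensional, hence closed and different from $\Pi$. A closed subrepresentation $\Pi_1\supsetneq\Pi^{\lalg}$ is infinite dimensional, so $\mu(\Pi_1)\geq4$ by Theorem \ref{thm:four}. Then $\mu(\Pi/\Pi_1)=0$, so $\Pi/\Pi_1$ is finite dimensional and therefore zero.
\end{proof}

\section{Scholze's functor and a multiplicity formula}\label{sec:double}

\subsection{The global setup}\label{ss:setup}
The setting is that of \cite[\S\S5--6]{Pa22} and \cite[\S5]{HW}. Let $B_0$ be a totally definite quaternion algebra over $F$, split at $\p$. Let $B$ be obtained from $B_0$ by switching the invariants at $\p$ and at one real place. Fix a sufficiently small level $U=\prod U_v$, with $U_\p=\GL_2(\Z_p)$ and with $U_p^\p=\prod_{v\mid p,v\neq\p}U_v$ a pro-$p$ group. Fix also a continuous character $\psi:(\mathbb A_F^f)^\times/F^\times\to\cO^\times$, trivial on $(\mathbb A_F^f)^\times\cap U^p$, and a continuous representation $\lambda$ of $U_p^\p$ on a finite free $\cO$-module.

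Let $S_\psi$ be the space of continuous $\cO$-valued functions on $B_0^\times\backslash(B_0\otimes\mathbb A_F^f)^\times/U^p$ with central character $\psi$. Let $\widehat H^1_\psi$ be the $\psi$-part of the completed cohomology, with coefficients in $\cO$, of the Shimura curves for $B$ of tame level $U^p$. With $\fm$ the maximal ideal attached to $\overline r$, put
\[M:=\Hom_{U_p^\p}(\lambda,S_{\psi,\fm})^d,\qquad N:=\Hom_{U_p^\p}(\lambda,\widehat H^1_{\psi,\fm})^d.\]
We assume that $M\neq0$. The completed Hecke algebra $\T$ is a complete noetherian local ring which acts faithfully on $M$ and on $N$ and carries a deformation of $\overline r$ \cite[\S5, Cor.~7.3]{Sc}. For $z\in\Spm\T[1/p]$ we write $\fm_z$ for the maximal ideal and $\kappa(z)$ for the residue field. We put $M_z=M\otimes_\T\kappa(z)$ and $N_z=N\otimes_\T\kappa(z)$.

\begin{definition}\label{def:generic}
Let $\omega$ and $\omega_2$ be the fundamental characters of levels one and two. Following \cite{HW}, we call $\brho$ \emph{generic} in the following two cases.
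\begin{itemize}
\item It is absolutely irreducible, and its restriction to inertia is a twist of $\omega_2^{k+1}\oplus\omega_2^{p(k+1)}$ with $2\leq k\leq p-3$.
\item It is reducible, $\brho^{\rm ss}$ is not a twist of $\omega\oplus1$, and the restriction of $\brho^{\rm ss}$ to inertia is a twist of $\omega^{k+1}\oplus1$ with $1\leq k\leq p-3$.
\end{itemize}
\end{definition}

Assume from now on that $\brho$ is generic. Let $\mathfrak C$ be the category of Pontryagin duals of admissible smooth $\cO$-torsion representations of $G$, with central character $\psi|_{F_\p^\times}$ and with all irreducible subquotients in $\sB$. We use the following known results.

\begin{itemize}
\item[(F1)] The block $\sB$ consists of one supersingular representation or of two irreducible principal series. If $\rho$ is absolutely irreducible with residual semisimplification $\brho^{\rm ss}$, then $\Pi(\rho)$ is irreducible and its reduction has semisimplification $\pi_\sB$ \cite{Co,Pa13}.

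\item[(F2)] For $\pi\in\sB$ and $k\neq1$ we have $\cS^k(\pi)=0$. See \cite[Thm.~3.2, Prop.~4.7]{Sc} for $k\neq2$, and \cite[Thm.~4.6]{Lu} and \cite[Thm.~1.2]{HW24} for $k=2$. Since $\cS^k$ commutes with filtered unions, the functor $\check\cS^1(X)=\cS^1(X^\vee)^\vee$ is exact on $\mathfrak C$. By definition, $\check\cS^1(\Pi)^*=\check\cS^1(\Theta^d)[1/p]$.

\item[(F3)] The module $M$ lies in $\mathfrak C$, and the pseudo-deformation ring of $\brho$, which is the centre of the block, acts on it through $\T$ \cite[\S5]{Pa22}. Consequently $M/\fm M$ has finite length, by \cite[Prop.~6.1, Prop.~8.3]{Pa13}.

\item[(F4)] There is a $\T[G_{\Q_p}\times D^\times]$-linear isomorphism $\check\cS^1(M)\cong N$ (\cite[Thm.~6.2]{Sc}, \cite[Prop.~6.3]{Pa22}).

\item[(F5)] The modules $M$ and $N$ are finite free over $\cO\br{\Gamma_1}$ and $\cO\br{\Gamma_1'}$ respectively. This holds because the groups act freely on the two towers, whose cohomology localized at $\fm$ lies in one degree; see \cite[\S5]{Ne} and \cite[\S\S5--6]{Pa22}.

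\item[(F6)] If $\rho_z$ is absolutely irreducible, then $M_z\cong(\Pi(\rho_z)^*)^{\oplus n}$ for some $n\geq0$ \cite[Cor.~5.7]{Pa22}. The Banach space dual to $N_z$ is $r_z$-isotypic \cite[Prop.~5.3, 5.4, 5.8]{Sc}.
\end{itemize}

\begin{lemma}\label{lem:fibre}
Every $M_z$ is infinite dimensional. If $\rho_z$ is absolutely irreducible, there is an $n\geq1$ such that $M_z\cong(\Pi(\rho_z)^*)^{\oplus n}$ and $N_z\cong(\check\cS^1(\Pi(\rho_z))^*)^{\oplus n}$.
\end{lemma}

\begin{proof}
Let $P$ be a projective envelope of $\pi_\sB^\vee$ in the category dual to that of locally admissible representations with the given central character. The functor $\Hom(P,-)$ is exact and faithful on $\mathfrak C$. So $\Hom(P,M)$ is a faithful compact $\T$-module, and it is finitely generated by (F3). Its fibre at $z$ is thus non-zero, whence $M_z\neq0$. As the members of $\sB$ are infinite dimensional, so is $M_z$. The second assertion follows from (F6), (F4) and (F2).
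\end{proof}

\subsection{Classical points}\label{ss:classical}
Theorem \ref{thm:double} depends only on $\sB$. To prove it we may therefore assume, \emph{for the rest of Section \ref{sec:double}}, that $\lambda$ is trivial and that $\psi$ is the Teichm\"uller lift of its reduction. The new module $M$ is still non-zero. Indeed, $S_{\psi,\fm}/\varpi$ depends only on $\psi$ modulo $\varpi$, it has non-zero invariants under the pro-$p$ group $U_p^\p$, and these lift because $U$ is sufficiently small.

Let $\Pi_M$ and $\Pi_N$ be the Banach representations dual to $M$ and $N$. Their locally algebraic vectors are now classical \cite{Em}. By the Jacquet--Langlands correspondence, over $\overline E$ they are
\begin{equation}\label{eq:classical}
\bigoplus_\sigma\big(V_k\otimes\sigma_\p\big)^{\oplus m(\sigma)}
\qquad\text{and}\qquad
\bigoplus_\sigma\big(V_k\otimes\sigma_\p^D\big)^{\oplus2m(\sigma)},
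\end{equation}
with the same integers $m(\sigma)$. Here $\sigma$ runs over cuspidal Hilbert automorphic representations of weight $2k+2$ at the embedding given by $\p$, for varying $k\geq0$, and of weight $2$ elsewhere. We have written $V_k=\Sym^{2k}\otimes\det^{-k}$, and $\sigma_\p^D$ is the transfer of $\sigma_\p$ to $D^\times$, taken to be zero for principal series. The algebra $\T$ acts on the summands indexed by $\sigma$ through a point $z$. The Hodge--Tate weights of $\rho_z$ differ by $2k+1$, and $\rho_z$ is absolutely irreducible if $\sigma_\p$ is supercuspidal \cite{Sa,Sk}.

\begin{lemma}\label{lem:rank}
We have $\rank_{\cO\br{H'}}N=2\rank_{\cO\br H}M$.
\end{lemma}

\begin{proof}
The central subgroup $1+p\Z_p$ acts trivially. Let $K_1$ be the kernel of $\SL_2(\Z_p)\to\SL_2(\F_p)$, which has index $p$ in $\Gamma_1$. The dimensions of $\sigma_\p^{\Gamma_1}$, $\sigma_\p^{K_1}$ and $(\sigma_\p^D)^{\Gamma_1'}$ are
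\[(2,\,p+1,\,0),\qquad(1,\,p,\,1),\qquad(0,\,p-1,\,2)\]
when $\sigma_\p$ has depth zero and is respectively a principal series, special or supercuspidal. In positive depth all three vanish (see \cite{BH}). Let $\alpha,\beta,\gamma$ be the sums of the $m(\sigma)$ in these three cases. Then $M$ has rank $2\alpha+\beta$ over $\cO\br{\Gamma_1}$, and $N$ has rank $2(\beta+2\gamma)$ over $\cO\br{\Gamma_1'}$. As $M$ is free,
\[(p+1)\alpha+p\beta+(p-1)\gamma=\dim\Pi_M^{K_1}=p(2\alpha+\beta).\]
So $\alpha=\gamma$. The lemma follows, since $[\Gamma_1:H]=[\Gamma_1':H']$.
\end{proof}

The next argument comes from \cite[\S7]{Sc}; see also \cite{EP}.

\begin{lemma}\label{lem:dense}
As $\T$-modules, $M$ and $N$ embed in products of residue fields $\kappa(z)$, with repetitions allowed. For $M$ one needs only points where $\rho_z$ is absolutely irreducible.
\end{lemma}

\begin{proof}
The free module $N$ embeds in the product of the coinvariants $N_{\Gamma_n'}[1/p]$, which are semisimple over $\T[1/p]$ by \eqref{eq:classical}.

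Consider the character $\theta_n:1+j^{2n+1}x\mapsto\zeta_p^{\mathrm{tr}(x)}$ of $\Gamma_{2n+1}$. Let $M_n$ be the largest quotient of $M$ on which $\Gamma_{2n+1}$ acts by $\theta_n^{-1}$. It is finite free over $\cO$. As $\theta_n$ is trivial modulo $\varpi$, we have $\overline M_n=\overline M_{\Gamma_{2n+1}}$. So an element of $M\setminus\varpi M$ has non-zero image in $M_n$ for large $n$, and $M$ embeds in $\prod_nM_n[1/p]$. The character $\theta_n$ is that of a ramified simple stratum, so every $\sigma_\p$ containing it is supercuspidal \cite[\S\S13--14]{BH}. Now apply \eqref{eq:classical}.
\end{proof}

\begin{lemma}\label{lem:sen}
There is a sequence $t_n\in\T[1/p]$ such that, for every $s$, $t_n\to\Delta$ on $\cD_s\otimes M$ and $t_n\to\Delta'$ on $\cD_s'\otimes N$. Moreover $t_n(z)$ converges for every $z$.
\end{lemma}

\begin{proof}
Write $\T$ as a quotient of $\cO\br{x_1,\dots,x_l}$. By Sen's theorem \cite{Se88,Se93}, there is an analytic function on the rigid generic fibre of $\T$ with value $(\alpha-\beta)^2-1$ at $z$, where $\alpha,\beta$ are the Sen weights of $\rho_z$. The open unit polydisc is Stein, so this function lifts to a power series converging on the polydisc. Let $t_n$ be the truncations of that series.

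Choose a basis of $M$ over $\Lambda=\cO\br H$. A power of the matrix of each $x_k$ has entries in the maximal ideal of $\Lambda$, on which $v_s$ is bounded below by a positive constant. So the matrices of the $t_n$ converge over each $\cD_s$, and $\lim t_n-\Delta$ is a matrix $A$ of locally analytic distributions on $H$.

Let $V=V_k\otimes\tau$, with $\tau$ a finite dimensional smooth representation of $H$. The space $V\otimes_\Lambda M$ is dual to $\Hom_H(V,\Pi_M)$. By \eqref{eq:classical}, $\lim t_n$ acts on it by $(2k+1)^2-1=2k(2k+2)$, and so does $\Delta$. Thus the entries of $A$ vanish on the matrix coefficients of all such $V$. These span the products of regular functions on the adjoint group with locally constant functions. Regular functions provide local coordinates at every point, so this span is dense in the locally analytic functions on $H$. Hence $A=0$. The proof for $N$ is identical.
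\end{proof}

\subsection{Proof of Theorem \ref{thm:double}}
By Lemma \ref{lem:dense} there is a point $z$ where $\rho_z$ is absolutely irreducible, and we may suppose that $\kappa(z)=E$. By Lemma \ref{lem:sen}, the Casimir operators act on $\cD_s\otimes M_z$ and $\cD_s'\otimes N_z$ by the scalar $\lim t_n(z)$. Let $\Theta$ be a lattice in $\Pi(\rho_z)$. By (F2), $\check\cS^1(\Theta^d)$ is $\cO$-flat with reduction $\cS^1(\overline\Theta)^\vee$. Lemma \ref{lem:fibre} and Proposition \ref{prop:key}(i) now show that $\overline\Theta$ and $\cS^1(\overline\Theta)$ lie in $\cC$. By (F1) and (F2), so do $\pi_\sB$ and $\cS^1(\pi_\sB)$.

Put $\mu_G=\mu(\pi_\sB)>0$ and $\mu_D=\mu(\cS^1(\pi_\sB))$. For every $\rho$ as in (F1), the representations $\Pi(\rho)$ and $\check\cS^1(\Pi(\rho))$ lie in $\widehat\cC$, and
\begin{equation}\label{eq:mu}
\mu(\Pi(\rho))=\mu_G,\qquad\mu\big(\check\cS^1(\Pi(\rho))\big)=\mu_D.
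\end{equation}
Also, $M/\fm M$ and $N/\fm N=\check\cS^1(M/\fm M)$ are dual to objects of $\cC$, by (F3). By Nakayama's lemma,
\begin{equation}\label{eq:finite}
M\text{ is finite over }\T\br{b_1},\qquad N\text{ is finite over }\T\br{b_1'}.
\end{equation}
This last deduction is valid for every $\psi$ and $\lambda$.

\subsubsection{Proof of $\mu_D=2\mu_G$}
Let $\fq$ be a prime of $\T$ not containing $p$. We attach two numbers to $\fq$ and $M$. The first, $a_\fq(M)$, is the generic rank of $M/\fq M$ over the domain $(\T/\fq)\br{b_1}$.

For the second, let $\mathcal K$ be the skew field of fractions of $\cO\br H$. By Lemma \ref{lem:dense}, each $t\in\T$ has the same kernel as $t^2$ on $M$, hence on $\mathcal K\otimes M$. By Fitting's lemma, $t$ is zero or invertible on each indecomposable $\T$-stable summand of this finite dimensional space. Therefore $\mathcal K\otimes M$ is a finite direct sum of spaces $\mathcal K\otimes M^\fq$, where $M^\fq\subset M$ is a $\T$-stable $\cO\br H$-submodule which is a torsion-free $\T/\fq$-module. Put $d_\fq(M)=\rank_{\cO\br H}M^\fq$. Define $a_\fq(N)$, $N^\fq$ and $d_\fq(N)$ in the same way. We claim that
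\begin{equation}\label{eq:reciprocity}
a_\fq(M)\,d_\fq(N)=a_\fq(N)\,d_\fq(M).
\end{equation}

Fix a prime $\fr$ of $\T$ and put $W=(M/\fr M)\widehat\otimes_\T N$. This is a quotient of the finite free $\cO\br{H\times H'}$-module $M\widehat\otimes_\cO N$. The operators $t_n\otimes1$ and $1\otimes t_n$ agree on $W[1/p]$, so $\Delta=\Delta'$ on $\cD_s\otimes W$ by Lemma \ref{lem:sen}. Apply Proposition \ref{prop:key}(ii) to $W$ modulo its $p$-power torsion. It shows that $W$ has the same rank over $\cO\br{T\times H'}$ as over $\cO\br{H\times T'}$.

We compute the first rank. By \eqref{eq:finite},
\[W=(M/\fr M)\otimes_{\T\br{b_1}}N\br{b_1}.\]
Extend scalars to the skew field of fractions of $\cO\br{T\times H'}=\cO\br{H'}\br{b_1}$. Then $N\br{b_1}$ becomes the direct sum of the spaces spanned by the $N^\fq\br{b_1}$, which have dimensions $d_\fq(N)$. A non-zero element of $(\T/\fq)\br{b_1}$ is injective on $N^\fq\br{b_1}$, as one sees from lowest order terms, so it is bijective on the corresponding space. That space is thus a vector space over the fraction field of $(\T/\fq)\br{b_1}$. Tensoring it with $M/\fr M$ multiplies its dimension by $a_\fq(M)$ if $\fq\supset\fr$, and gives zero otherwise. The second rank is computed symmetrically, and we obtain
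\[\sum_{\fq\supset\fr}a_\fq(M)\,d_\fq(N)=\sum_{\fq\supset\fr}a_\fq(N)\,d_\fq(M).\]
If \eqref{eq:reciprocity} failed, we could take $\fr$ maximal among the finitely many primes where it fails, and this equality would be false. The claim follows.

By semicontinuity, $a_\fq(M)$ and $a_\fq(N)$ are the dimensions of the fibres of $M$ and $N$ at all primes of $(\T/\fq)\br{b_1}$ which avoid a certain non-zero power series. Choose a non-zero coefficient of this series. At each $z\in\Spm(\T/\fq)[1/p]$ where the coefficient does not vanish, $a_\fq(M)$ and $a_\fq(N)$ are then the ranks of $M_z$ and $N_z$ over $\cO_{\kappa(z)}\br{b_1}$ and $\cO_{\kappa(z)}\br{b_1'}$. These $z$ form a dense open set, because $\T[1/p]$ is Jacobson. In particular $a_\fq(M)>0$, by Lemma \ref{lem:fibre}.

If $d_\fq(M)=0$, then $d_\fq(N)=0$ by \eqref{eq:reciprocity}. If $d_\fq(M)>0$, then $\fq$ annihilates a non-zero element of $M$. By Lemma \ref{lem:dense}, $\rho_z$ is then absolutely irreducible at some $z$ containing $\fq$. This is an open condition, so we may take $z$ in the dense open set above. Lemma \ref{lem:fibre} and \eqref{eq:mu} give $a_\fq(M)=np\mu_G$ and $a_\fq(N)=np\mu_D$ with $n\geq1$. In both cases, therefore, $\mu_G\,d_\fq(N)=\mu_D\,d_\fq(M)$. Summing over $\fq$ and using Lemma \ref{lem:rank}, we get $\mu_D=2\mu_G$.

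\subsubsection{Proof of $\mu_G\leq4$}
The group $\Q_p(j)^\times/\Q_p^\times=\{1,j\}\times\exp(\Z_pj)$ acts simply transitively on $\mathbb P^1(\Q_p)$, and it contains $T$ with index $2p$. So the dual of a principal series is free of rank $2p$ over $\F\br T$. This gives $\mu_G=4$ when $\sB$ consists of two principal series.

By \cite[\S\S4, 6]{Pa10}, a supersingular representation is the sum of four Iwahori-stable subspaces, in each of which the invariants of $g$ form a line, where $g$ is either $\smatr1101$ or $\smatr10p1$. (They are $M_\sigma$, $M_{\tilde\sigma}$ and their translates by $j$, in the notation used there.) Let $\pi$ be one of these subspaces. Then $\pi\in\cC$, and $\pi^\vee$ is cyclic over $\F\br{g-1}$. As $g^p\in\Gamma_3$, the element $(g-1)^p=g^p-1$ has degree at least $w_1$. Hence, as $n\to\infty$,
\[p\mu(\pi)n+O(1)=\dim\pi^\vee/\Fil^{nw_1}\pi^\vee\leq\dim\pi^\vee/(g-1)^{pn}\pi^\vee\leq pn.\]
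So $\mu(\pi)\leq1$, and $\mu_G\leq4$. This completes the proof of Theorem \ref{thm:double}. \qed

\section{The main result}\label{sec:main}

We return to arbitrary $\psi$ and $\lambda$, and let $y$ be as in Theorem \ref{thm:main}. Then $\rho_y$ is absolutely irreducible. Otherwise it would be a sum of two conjugate characters, whereas $\brho^{\rm ss}$ is either absolutely irreducible or a sum of two distinct $\F$-valued characters. We may thus assume that $\kappa(y)=E$.

Recall that $\cO\br H[1/p]$ is Auslander regular of global dimension $3$, and that its finitely generated modules of dimension $0$, that is, of grade $3$, are those of finite dimension over $E$. The cokernel of an injective endomorphism of a non-zero finitely generated module has smaller dimension than the module \cite[Prop.~3.2(c)]{DPS23}.

\begin{proposition}\label{prop:quotient}
The representation $\check\cS^1(\Pi(\rho_y))$ has no non-zero finite dimensional quotient.
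\end{proposition}

\begin{proof}
Let $x_1,\dots,x_l\in\fm_y$ be a regular sequence for $M[1/p]$, and let $M_0$ be the quotient. Then $M_0$ has dimension at most $3-l$. It surjects onto $M_y$, which is infinite dimensional by Lemma \ref{lem:fibre}, so $l\leq2$.

Take $l$ maximal, so that $\fm_y$ consists of zero divisors on $M_0$. By \eqref{eq:finite}, $M_0$ is finite over the commutative noetherian ring $\T\br{b_1}[1/p]$. Prime avoidance gives $M_0[\fm_y]\neq0$. By the Artin--Rees lemma, this submodule embeds in $M_0/\fm_y^nM_0$ for large $n$. The latter is a finite successive extension of quotients of $M_y$, hence of copies of the irreducible object $\Pi(\rho_y)^*$. So there is a $G$-equivariant embedding $\Pi(\rho_y)^*\hookrightarrow M_0$.

Apply the exact functor $\check\cS^1$. We find that $x_1,\dots,x_l$ is regular for $N[1/p]$, and that $\check\cS^1(\Pi(\rho_y))^*$ embeds in the quotient $N_0$. Put $R=\cO\br{H'}[1/p]$. By (F5), the Koszul complex is a free resolution of $N_0$ over $R$ of length at most $2$, so $\Ext^3_R(N_0,R)=0$. As $R$ has global dimension $3$, we get $\Ext^3_R(Y,R)=0$ for every submodule $Y\subset N_0$. Hence $N_0$ has no non-zero finite dimensional submodule.
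\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:fibre} and (F6), $\check\cS^1(\Pi(\rho_y))$ is a direct summand of a $\rho_y(-1)$-isotypic Banach representation. Therefore
\[\check\cS^1(\Pi(\rho_y))\cong\rho_y(-1)\otimes\JL(\rho_y).\]
By \eqref{eq:mu} and Theorem \ref{thm:double}, $\JL(\rho_y)$ lies in $\widehat\cC$ and $0<\mu(\JL(\rho_y))\leq4$. By Proposition \ref{prop:quotient}, it has no non-zero finite dimensional quotient. Theorem \ref{thm:criterion} now gives the result.
\end{proof}

\end{document}
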